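# Kendall's problem for Delaunay cells in all dimensions: the sharp exponent and a phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cell of a Poisson–Delaunay or β-Delaunay tessellation, conditioned on large volume, is nearly a regular simplex. The known estimates hold in fixed dimension and have unspecified constants. We prove an estimate that is uniform in the dimension, and we determine the exact exponent for small deviations, with a matching lower bound. In high dimension $n$ there is a phase transition: the cell becomes regular at $e^{n/2+o(n)}$ times the mean volume. We also find the exact rate, of order $(\log n)^{-3/2}$, in the central limit theorem for the log-volume.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$, $\beta\ge-1$, $\nu\ge-1$, and put
$$d=n+1,\qquad b=2\beta+2,\qquad p=n+b .$$
Let $Z$ be the $\nu$-weighted typical cell of the β-Delaunay tessellation of $\mathbb R^n$, and let $V$ be its volume. The case $\beta=-1$ is the classical Poisson–Delaunay tessellation.

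We use the following description of $Z$, from [4, Theorem 4.5] and, for $\beta=-1$, [6, Theorem 2.3]. For real $N\ge n$ put $\alpha=\alpha(N)=(n(N-1)+db)/p$. Under a measure $\mathbb P_N$, let $R$ and $(Y_1,\dots,Y_d)$ be independent, with the following laws.

- The variable $mR^p$ is Gamma$(\alpha)$ distributed. Here $m>0$ is a constant proportional to the intensity.
- The points $Y_i$ lie in the unit ball and have joint density proportional to $\Delta^{N-n}\prod_i(1-|y_i|^2)^\beta$, where $\Delta$ is the volume of their convex hull. For $\beta=-1$, replace $(1-|y|^2)^\beta\,dy$ by the uniform measure on the sphere.

Then $Z=\operatorname{conv}(RY_1,\dots,RY_d)$ under $\mathbb P=\mathbb P_{d+\nu}$, and $V=R^n\Delta$.

Translate and rescale $Z$ so that its vertices $v_1,\dots,v_d$ lie on the unit sphere. Let $u_1,\dots,u_d$ be the vertices of a regular simplex inscribed in that sphere. Its volume is $\tau=d^{d/2}/(n!\,n^{n/2})$. The deviation of $Z$ from regularity is
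$$\rho=\min_{O\text{ orthogonal}}\ \max_i|v_i-Ou_i|\in[0,2].$$
Throughout, $I=[a,a_1)$ with $0<a<a_1\le\infty$.

### 1.2 Previous results

Hug and Schneider [9] (for $\beta=-1$, $\nu=0$) and Gusakova, Kabluchko and Thäle [5, Theorem 3.1] proved that, for $a\ge a_0$,
$$\mathbb P(\rho\ge\varepsilon\mid V\in I)\le C(n,\beta,\nu,\varepsilon,a_0)\,\exp\{-c(n,\beta)\,\varepsilon^2a^{p/n}\}.\tag{1}$$
As far as I know, this is the best available bound. Later related work treats other models: Kendall's problem in spherical space [8], and unconditioned Voronoi cells in high dimension [10].

For fixed $\beta,\nu$ and $n\to\infty$, the papers [5, 6] prove a central limit theorem for $\log V$ with error $O((\log n)^{-1/2})$. Heiny, Johnston and Prochno [7] obtained upper bounds of order $(\log n)^{-3/2}$ for a different model, namely simplices spanned by the origin and independent points.

### 1.3 New results

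Let $W$ be Lambert's function, the inverse of $u\mapsto ue^u$ on $(0,\infty)$. Define
$$x=m\Big(\frac a\tau\Big)^{p/n},\qquad \Lambda=\frac{(n-1)(n+2)}4+\frac{db}2,\qquad M=M(a)=\frac pn\,\frac{\Lambda}{W(\Lambda/x)} .$$
The quantity $M$ increases with $a$. It always satisfies $M\ge px/n$, and $M\sim px/n$ when $x/n^2\to\infty$.

**Theorem 1.**

(a) *There are $c,C>0$, depending only on $\beta$, such that for all $n,\nu,m,I$ and $\varepsilon>0$,*
$$\mathbb P(\rho\ge\varepsilon\mid V\in I)\le\exp\{Cn-c\,\varepsilon^2M\}.$$

(b) *For every $\eta>0$ there is $\varepsilon_0=\varepsilon_0(\beta,\nu,\eta)>0$, independent of the dimension, such that if $\varepsilon\le\varepsilon_0$ and $\varepsilon^2M\ge n/\varepsilon_0$, then*
$$\exp\Big\{-(1+\eta)\frac{2n}{n+2}\varepsilon^2M\Big\}\le\mathbb P(\rho\ge\varepsilon\mid V\in I)\le\exp\Big\{-(1-\eta)\frac{2n}{n+2}\varepsilon^2M\Big\}.$$

Part (a) implies (1), with a prefactor independent of $\varepsilon,\nu,a_0$. In high dimension $M$ can be far larger than $x$. For example, $x=e^{-\sqrt n}$ gives $M\asymp n^{3/2}$. Part (b) shows that, in fixed dimension, the optimal exponential constant in (1) tends to
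$$\frac{2p}{n+2}\,m\,\tau^{-p/n}\qquad\text{as }\varepsilon\to0 .$$

The next theorem gives the typical size of $\rho$. Its parts (b) and (c) show that the scale $\varepsilon^2M\asymp n$ in Theorem 1 is the correct one.

**Theorem 2.** *Fix $\beta,\nu$, put $t_n=(a/\mathbb EV)^{1/n}$, and condition on $V\in I$.*

(a) *Suppose $n\to\infty$ and $t_n\to t\in(1,\sqrt e)$. Let $y\in(0,1)$ be the unique solution of $t=(1-y)^{-(1-y)/(2y)}$. Then, in probability,*
$$\rho^2\to2-2\int\sqrt s\ \mathrm{MP}_y(ds)>0,$$
*where $\mathrm{MP}_y$ is the Marchenko–Pastur law with mean $1$ and ratio $y$.*

(b) *Suppose $n\to\infty$ and $\liminf t_n\ge\sqrt e$. Then $M/n\to\infty$, and $\sqrt{M/n}\,\rho\to\frac12$ in probability. In particular, $\rho\to0$.*

(c) *If $n,m$ are fixed and $a\to\infty$, then $\sqrt M\rho$ converges in distribution to the almost surely positive Gaussian functional (15).*

Let $\psi=\Gamma'/\Gamma$, and let $\Phi$ be the standard normal distribution function.

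**Theorem 3.** *Fix $\beta,\nu$ and put $c_\nu=-\frac18\sum_{k\ge0}\psi''\big(\frac{\nu+2+k}2\big)\in(0,\infty)$. As $n\to\infty$,*
$$\sup_{s\in\mathbb R}\Big|\mathbb P\Big(\frac{\log V-\mathbb E\log V}{\sqrt{\operatorname{Var}\log V}}\le s\Big)-\Phi(s)\Big|\sim\frac{c_\nu}{3\sqrt\pi\,(\log n)^{3/2}} .$$

To my knowledge, all three theorems are new already for the classical typical cell.

*Remark.* The deviation used in [5] does not require the matching of vertices to be a bijection. It is at most $\rho$, and it equals $\rho$ when $\rho$ is small. Our lower bound uses only simplices with $\rho=O(\varepsilon)$, so Theorem 1 holds for both definitions.

**Method.** The measures $\mathbb P_N$ form an exponential family in $\log V$. Cramér's tilting method therefore replaces conditioning on the volume by a choice of $N$. By a theorem of Ruben and Miles, the shape under $\mathbb P_N$ is that of $d$ independent points in $\mathbb R^N$. We approximate this shape by a Gaussian object, with errors independent of the dimension. The constant $2n/(n+2)$ comes from a sharp inequality, Lemma 8.

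**Conventions.** The constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\beta$ unless stated otherwise. We write $|\cdot|$ for Euclidean and Frobenius norms and $\|\cdot\|$ for operator norms. *Gaussian concentration* is the bound $\mathbb P(F\ge\mathbb EF+s)\le e^{-s^2/(2L^2)}$ for an $L$-Lipschitz function $F$ of a standard Gaussian vector.

## 2. The volume and the saddle point

The known moment formula [4, Theorem 5.1], which goes back to Miles [12], reads $\mathbb E_N\Delta^s=D(N+s)/D(N)$ for $s\ge0$, where
$$D(N)=\frac{\Gamma\big(\frac{d(N+b)}2-n\big)}{(n!)^N\,\Gamma\big(\frac{n(N-1)+db}2\big)\,\Gamma\big(\frac{N+b}2\big)^d}\prod_{j=0}^{n-1}\Gamma\Big(\frac{N-j}2\Big).$$
We rewrite it as a product representation. Related identities appear in [4, 6, 12].

**Lemma 1.** *Under $\mathbb P_N$, the variable $(\Delta/\tau)^2$ is distributed as a product of $2n$ independent variables $B_k\sim\mathrm{Beta}(\lambda_k,\kappa_k)$, where $\mathrm{Beta}(\lambda,0)$ means the constant $1$. The parameters form two families:*
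$$\Big(\frac{N+b}2-\frac jd,\ \frac jd\Big)\quad(1\le j\le n),\qquad\qquad\Big(\frac{N-j}2,\ \gamma_j\Big)\quad(0\le j<n).$$
*Here $\gamma_0=\frac12-\frac1n+\frac{db}{2n}$ and $\gamma_j=(j-1)(\frac12+\frac1n)+\frac{db}{2n}$ for $j\ge1$. Moreover, $\sum_k\kappa_k=\Lambda$.*

*Proof.* Apply Gauss's multiplication formula, of orders $d$ and $n$, to the first two gamma functions in $D(N)$. Up to a factor independent of $N$, this gives
$$D(N)=\tau^N\prod_{j=1}^n\frac{\Gamma(\frac{N+b}2-\frac jd)}{\Gamma(\frac{N+b}2)}\ \prod_{j=0}^{n-1}\frac{\Gamma(\frac{N-j}2)}{\Gamma(\frac{N-1}2+\frac{db}{2n}+\frac jn)} .$$
In the second product, pair numerator $j$ with denominator $j-1$ modulo $n$. The moments then agree with those of the stated product, and bounded variables are determined by their moments. Finally,
$$\sum_k\kappa_k=\frac n2+\frac{(n-2)(n+1)}4+\frac{db}2=\Lambda.\qquad\square$$

Define $K(N)=\log\mathbb E_nV^{N-n}$. The description in §1.1 gives
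$$d\mathbb P_{N'}=V^{N'-N}e^{K(N)-K(N')}\,d\mathbb P_N .\tag{2}$$
Thus $K'(N)=\mathbb E_N\log V$. Put
$$\sigma^2=K''(N)=\operatorname{Var}_N\log V,\qquad\sigma_1^2=\operatorname{Var}_N\log\Delta,\qquad\mu=-\mathbb E_N\log(\Delta/\tau).$$
Then
$$K'(N)=\log\tau+\frac np\big(\psi(\alpha)-\log m\big)-\mu.\tag{3}$$

**Lemma 2.** *For $N\ge n$,*
$$\sigma^2-\sigma_1^2\asymp\frac1N,\qquad\frac{cn^2}{N^2}\le\sigma_1^2\le C\min\Big\{\frac{n^2}{N(N-n+1)},\ \log n\Big\},\qquad\mu\asymp\frac{n^2}N .$$
*If $N/n\to\infty$, then $\mu\sim\Lambda/N$. If $n\to\infty$ and $n/N\to y\in(0,1]$, then*
$$\frac\mu n\to-\frac12\int_0^1\log(1-ys)\,ds=\frac12+\frac{1-y}{2y}\log(1-y),\tag{4}$$
*where the value at $y=1$ is $\frac12$.*

*Proof.* We have $1\le\alpha\asymp N$, so $\sigma^2-\sigma_1^2=(n/p)^2\psi'(\alpha)\asymp1/N$.

The beta parameters satisfy $\lambda_k\ge\frac13$, $\kappa_k\le Cn$ and $\lambda_k+\kappa_k=N/2+O(1)\asymp N$. For $s\ge\frac13$ we have $\psi'(s)\asymp s^{-1}$ and $-\psi''(s)\asymp s^{-2}$. Hence
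$$\operatorname{Var}\log B_k\asymp\frac{\kappa_k}{\lambda_kN},\qquad-\mathbb E\log B_k=\psi(\lambda_k+\kappa_k)-\psi(\lambda_k)\asymp\log\Big(1+\frac{\kappa_k}{\lambda_k}\Big).$$
The lower bounds follow from $\sum\kappa_k=\Lambda\asymp n^2$. The upper bounds follow from
$$\sigma_1^2\le\frac{Cn}{N}\sum_{j<n}\frac1{N-j},\qquad\mu\le C\sum_{j<n}\log\Big(1+\frac{Cn}{N-j}\Big).$$
For $N\le2n$, bound the last sum by $\sum_{k=1}^n\log(1+Cn/k)=O(n)$.

If $N/n\to\infty$, then $-\mathbb E\log B_k=(2+o(1))\kappa_k/N$ uniformly in $k$, so $\mu\sim\Lambda/N$.

For (4), the first family contributes $O(1)$ to $2\mu$. The $j$th member of the second contributes $-\log(1-j/N)+O(1/(N-j))$. Summing gives the integral. ∎

The function $K'$ increases strictly to infinity. Let $N(a)$ be the solution of $K'(N)=\log a$, and set $N(a)=n$ if $\log a\le K'(n)$.

**Lemma 3.** *We have $N(a)\asymp\max\{n,M(a)\}$. If $M(a)/n\to\infty$, then $N(a)\sim M(a)$.*

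*Proof.* Suppose $K'(N)=\log a$, and put $u=p\Lambda/(nN)$. By (3),
$$\frac\Lambda x=u\cdot\frac{nN}{p\alpha}\cdot\exp\Big\{\frac pn\mu+O(1/\alpha)\Big\}.$$
Lemma 2 gives $cue^{cu}\le\Lambda/x\le Cue^{Cu}$. Hence $W(\Lambda/x)\asymp u$, which means $M\asymp N$. If $N/n\to\infty$, these two constants can be taken to be $1+o(1)$, so $M\sim N$. For $\log a<K'(n)$, monotonicity gives $M(a)\le Cn$. ∎

## 3. Removing the conditioning

Let $g_N$ and $f_N$ be the densities of $n\log R$ and $\log V$ under $\mathbb P_N$. Let $A$ be an event determined by $(Y_1,\dots,Y_d)$. By (2) and independence, for **every** $N\ge n$,
$$\mathbb P(A\mid V=a)=\frac{\mathbb E_N[\mathbf 1_A\,g_N(\log a-\log\Delta)]}{f_N(\log a)},\qquad f_N(s)=\mathbb E_N\,g_N(s-\log\Delta).\tag{5}$$
The mode of $g_N$ is $s_N=\frac np\log(\alpha/m)=\mathbb E_N[n\log R]+O(1/N)$. The gamma density gives, for $|s|\le1$,
$$g_N(s_N)\le C\sqrt N,\qquad\frac{g_N(s_N+s)}{g_N(s_N)}=e^{-\alpha(e^{ps/n}-1-ps/n)}\ge e^{-CNs^2}.\tag{6}$$

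**Lemma 4.** *There are $N_0$ and $c_0\in(0,\frac12]$, depending only on $\beta$, such that for $N\ge\max\{n,N_0\}$,*
$$f_N(s)\ge c_0/\sigma\qquad\text{whenever }|s-K'(N)|\le c_0\sigma .$$

*Proof.* By Lemma 1, $\log V$ is distributed as an independent sum $S_1+S_2$, where $S_2$ collects the terms $\frac12\log B_k$ with $\kappa_k<1$. The logarithm of a gamma variable has a log-concave density, and so does $\log B_k$ when $\kappa_k\ge1$. Hence $S_1$ has a log-concave density.

The sum $S_2$ involves only the first family and the indices $j\le2$ of the second. For $N\ge4$, therefore, $\operatorname{Var}S_2\le Cn/N^2$. Also
$$\sigma^2\ge c(N^{-1}+n^2N^{-2})\ge cnN^{-3/2},$$
so $\operatorname{Var}S_2\le C\sigma^2/\sqrt N$.

A log-concave density with mean $0$ and variance $1$ is at least $c'$ on $[-c',c']$, for an absolute $c'>0$ [11, §5]. For large $N$, Chebyshev's inequality gives $|S_2-\mathbb ES_2|\le c'\sigma/4$ with probability at least $\frac12$. Convolving with the density of $S_1$ proves the claim. ∎

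**Lemma 5.** *If $N(a)>\max\{n,N_0\}$, then $\mathbb P(A\mid V=a)\le n^C\,\mathbb P_{\lceil N(a)\rceil}(A)$.*

*Proof.* Put $N=N(a)$ and $N'=\lceil N\rceil$. By (2), Lemma 4 and the bound $K''\le C\log n$,
$$f_{N'}(\log a)=f_N(\log a)\,e^{(N'-N)K'(N)+K(N)-K(N')}\ge n^{-C}/\sigma .$$
Now use (5), (6) and $N\sigma^2\le Cn^2$. ∎

**Lemma 6.** *Fix $\nu$. Along any sequence of parameters with $N(a)\to\infty$ and $\liminf N(a)/n>1$, we have $N(V)/N(a)\to1$ in probability, given $V\in I$.*

*Proof.* Constants here may depend on the sequence. Put $N=N(a)$ and $k=N-d-\nu$. Eventually $k\ge cN$.

By (2), the $\mathbb P$-density of $\log(V/a)$ is proportional to $e^{-ks}f_N(\log a+s)$. This function has mass at most $e^{-k\sigma}$ on $[\sigma,\infty)$. By Lemma 4 it has mass at least $c_0^2e^{-k\sigma/2}$ on $[0,c_0\sigma]$. Since $k\sigma\ge c\sqrt N\to\infty$,
$$\mathbb P(V\ge ae^\sigma\mid V\in I)\to0 .$$
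(This probability is zero if $a_1\le ae^\sigma$.)

By Lemma 2, $K''\ge c\sigma^2$ on $[N,2N]$. So for fixed $\eta\in(0,1)$, eventually
$$K'((1+\eta)N)-K'(N)\ge c\eta N\sigma^2>\sigma .$$
Thus $a\le V<ae^\sigma$ implies $N\le N(V)\le(1+\eta)N$. ∎

Under these hypotheses, it therefore suffices to prove a limit theorem or an exponential lower bound given $V=a'$, for every sequence $a'$ with $N(a')\sim N(a)$.

## 4. A Gaussian description of the shape

In this section $N\ge d$ is an integer. Let $G$ be an $N\times d$ standard Gaussian matrix with columns $G_i$. Let $\xi_1,\dots,\xi_d$ be independent $\chi^2_b$ variables, independent of $G$, with $\xi_i=0$ if $b=0$. The points
$$X_i=G_i\big/\sqrt{|G_i|^2+\xi_i}$$
are independent, with density proportional to $(1-|\cdot|^2)^\beta$ on the unit ball of $\mathbb R^N$. For $\beta=-1$ they are uniform on the sphere.

Let $h$ be the distance of their affine hull from the origin. The canonical decomposition of Ruben and Miles [12, 14] states that $\operatorname{conv}(X_1,\dots,X_d)/\sqrt{1-h^2}$ is distributed, up to isometry, as $\operatorname{conv}(Y_1,\dots,Y_d)$ under $\mathbb P_N$. We realise the pair $(\rho,\Delta)$ in this way.

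Bartlett's decomposition gives $G^\top G/N=T^\top T$, where $T$ is upper triangular with independent entries and positive diagonal. We have $NT_{ii}^2\sim\chi^2_{N-i+1}$. The strictly upper triangular part $U$ of $T$ has centred Gaussian entries of variance $1/N$. The Gram matrix $Q$ of the $X_i$ is
$$Q_{ij}=\frac{(T^\top T)_{ij}}{r_ir_j},\qquad r_i^2=T_{ii}^2+|Ue_i|^2+\xi_i/N .$$
The base-times-height formula gives
$$(n!\,\Delta)^2=\frac{\prod_i(T_{ii}/r_i)^2}{h^2(1-h^2)^n},\qquad h^2=\min\Big\{\lambda^\top Q\lambda:\ \sum_i\lambda_i=1\Big\}.\tag{7}$$

### 4.1 Normalised vertices

Let $\mathbf 1=(1,\dots,1)^\top$, let $H=\mathbf 1^\perp\subset\mathbb R^d$, and let $P$ be the orthogonal projection onto $H$. Take $u_i=\sqrt{d/n}\,Pe_i$. Then
$$\sum_iu_i=0,\qquad\sum_iu_iu_i^\top=\frac dnP,\qquad\langle u_i,u_j\rangle=-\frac1n\quad(i\ne j).$$
For a symmetric $d\times d$ matrix $E$, write $E_H=PE|_H$. Let $\operatorname{diag}E$ be its vector of diagonal entries, and put
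$$\zeta(E)=\frac nd\sum_i\langle u_i,Eu_i\rangle u_i=\sqrt{\frac dn}\,P\Big(\operatorname{diag}E-\frac2dE\mathbf 1\Big).$$
Then $\zeta(\mathrm{Id})=0$ and
$$|\zeta(E)|\le C\big(|\operatorname{diag}E|+\|E\|/\sqrt d\big).\tag{8}$$

Comparing edge lengths shows that the simplex with vertices $Q_H^{1/2}u_i$ is similar to $\operatorname{conv}(X_1,\dots,X_d)$. Its circumcentre $z$ and circumradius $r$ satisfy $|Q_H^{1/2}u_i-z|^2=r^2$ for all $i$. Sum these equations, first with weights $u_i$ and then with equal weights. This gives the first two formulas below, and the third defines the normalised vertices:
$$z=\tfrac12Q_H^{-1/2}\zeta(Q),\qquad r^2=\frac{\operatorname{tr}Q_H}n+|z|^2,\qquad v_i=\frac{Q_H^{1/2}u_i-z}r .\tag{9}$$
The sum $\sum_i\langle v_i,Ou_i\rangle=\frac d{nr}\operatorname{tr}(O^\top Q_H^{1/2})$ is largest at $O=\mathrm{Id}$. Therefore
$$\frac1d\sum_i|v_i-u_i|^2\le\rho^2\le\max_i|v_i-u_i|^2 .\tag{10}$$

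### 4.2 Linearisation

Put $J=U+U^\top$ and
$$L_i(U)=\frac12\Big(J_Hu_i-\zeta(J)-\frac{\operatorname{tr}J_H}n\,u_i\Big).$$
Since $\langle\zeta(J),u_i\rangle=\langle u_i,Ju_i\rangle-\frac1n\operatorname{tr}J_H$, we have $L_i\perp u_i$. Since $\operatorname{diag}J=0$, (8) gives $|L_i|\le C\|U\|$.

Define the event
$$\mathcal G(\delta)=\Big\{\|U\|\le\delta,\ \ \max_i|T_{ii}-1|\le\delta,\ \ \sum_i\xi_i\le N\delta^2\Big\}.$$

**Lemma 7.** *We have $\mathbb E\|U\|\le2\sqrt{d/N}$ and $\mathbb P_N(\mathcal G(\delta)^c)\le e^{Cn-cN\delta^2}$. For $\delta$ below an absolute constant, on $\mathcal G(\delta)$,*
$$\|Q-\mathrm{Id}-J\|\le C\delta^2,\qquad\max_i|v_i-u_i-L_i(U)|\le C\delta^2 .$$

*Proof.* A standard $d\times d$ Gaussian matrix has expected norm at most $2\sqrt d$ [2]. The matrix $\sqrt NU$ is a conditional expectation of such a matrix, so Jensen's inequality gives the first claim.

Since $\sqrt{k-1}\le\mathbb E\chi_k\le\sqrt k$, we have $|\mathbb ET_{ii}-1|\le\sqrt{d/N}$. Apply Gaussian concentration to $\|U\|$ and to each $T_{ii}$. Apply Markov's inequality to $\exp(\sum\xi_i/4)$, whose mean is $2^{db/2}$. A union bound gives the probability estimate.

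On $\mathcal G(\delta)$ we have $r_i=T_{ii}+O(\delta^2)$. The matrix with columns $Te_i/r_i$ is therefore $\mathrm{Id}+U+O(\delta^2)$ in operator norm. This gives the estimate for $Q$.

Also $\sum_i|Q_{ii}-1|=\sum_i\xi_i/(Nr_i^2)=O(\delta^2)$. By (8), $\zeta(Q)=\zeta(J)+O(\delta^2)$ and $\zeta(J)=O(\delta)$. Hence, with errors $O(\delta^2)$,
$$Q_H^{1/2}\approx\mathrm{Id}+\tfrac12J_H,\qquad z\approx\tfrac12\zeta(J),\qquad r\approx1+\frac{\operatorname{tr}J_H}{2n}.$$
Substitute these into (9). ∎

### 4.3 The sharp constant

Call $w=(w_1,\dots,w_d)\in H^d$ *tangent* if $w_i\perp u_i$ for all $i$. For tangent $w$, define
$$\ell_w(U)=\sum_i\langle w_i,L_i(U)\rangle,\qquad\Theta(w)=\sum_i(w_iu_i^\top-u_iw_i^\top).$$
In the language of statics, $w$ is a system of forces and $\Theta$ is its torque. Let $\|\ell_w\|$ be the norm of $\ell_w$ on strictly upper triangular matrices with the Frobenius norm.

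Let $t_{ij}=(u_j+u_i/n)/\sqrt{1-n^{-2}}$ be the unit tangent vector at $u_i$ pointing towards $u_j$. Put $w^*=(t_{12}/2,\,t_{21}/2,\,0,\dots,0)$. Then $\Theta(w^*)=0$.

**Lemma 8.** *For every tangent $w$,*
$$\|\ell_w\|^2\le\frac{n+2}{4n}\Big(\sum_i|w_i|\Big)^2+\frac{|\Theta(w)|^2}{4d}.$$
*Equality holds for $w=w^*$, and whenever only one $w_i$ is nonzero.*

*Proof.* Put $F=\sum_iw_i$, $A_0=\sum_i|w_i|^2$ and $\theta=\frac12|\Theta(w)|^2$. Regard $w$ as the $d\times d$ matrix with columns $w_i$. Tangency says that its diagonal vanishes.

The definitions give $\ell_w(U)=\frac12\sqrt{d/n}\,\langle\Psi,J\rangle$, where $\Psi$ is the symmetric part of
$$wP+\tfrac2dF\mathbf 1^\top=w+\tfrac1dF\mathbf 1^\top .$$
The symmetric parts of the two summands on the left are orthogonal. We have $|wP|^2=A_0-|F|^2/d$, and the antisymmetric part of $wP$ is $\frac12\sqrt{n/d}\,\Theta(w)$. Thus
$$|\Psi|^2=A_0-\frac{|F|^2}d-\frac{n\theta}{2d}+\frac{2|F|^2}d,\qquad\operatorname{diag}\Psi=\frac Fd .$$
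Consequently,
$$2\|\ell_w\|^2=\frac dn\big(|\Psi|^2-|\operatorname{diag}\Psi|^2\big)=\frac dnA_0+\frac{|F|^2}d-\frac\theta2 .\tag{11}$$

For $i\ne j$, write $w_i=a_{ij}t_{ij}+w_{ij}$ with $w_{ij}\perp u_i,u_j$. Set
$$A_1=\sum_{i\ne j}a_{ij}a_{ji},\qquad A_2=\sum_{i\ne j}\langle w_{ij},w_{ji}\rangle .$$
Since $\langle t_{ij},t_{ji}\rangle=1/n$, we have $|F|^2=A_0+A_1/n+A_2$. Since $\langle w_i,u_j\rangle=a_{ij}\sqrt{1-n^{-2}}$, we also have
$$\theta=\sum_{i,j}\big(\langle w_i,w_j\rangle\langle u_i,u_j\rangle-\langle w_i,u_j\rangle\langle w_j,u_i\rangle\big)=A_0-A_1-\frac{A_2}n .$$
Hence $A_0-\theta=A_1+A_2/n$ and $|F|^2=\frac dn(A_1+A_2)+\theta$. Insert these in (11), using $\frac dn=\frac{n+2}{2n}+\frac12$:
$$2\|\ell_w\|^2=\frac{n+2}{2n}(A_0+A_1)+\frac3{2n}A_2+\frac\theta d .$$
By Cauchy–Schwarz, $A_0+|A_1|+|A_2|\le(\sum_i|w_i|)^2$. Since $3\le n+2$, the inequality follows. In both equality cases, $A_2=0$ and $A_0+A_1=(\sum_i|w_i|)^2$. ∎

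## 5. Proof of Theorem 1

### 5.1 Part (a)

We may assume $\varepsilon\le2$. By Lemma 7 and (10), $\rho<\varepsilon$ on $\mathcal G(c\varepsilon)$ for a small constant $c$. Thus
$$\mathbb P_N(\rho\ge\varepsilon)\le e^{Cn-cN\varepsilon^2}\qquad\text{for all integers }N\ge d .$$
If $N(a)>\max\{n,N_0\}$, apply Lemma 5 at each $a'\in I$ and use $N(a')\ge N(a)\ge cM(a)$. Averaging over $a'$ gives the claim. Otherwise $M(a)\le Cn$, and the claim is trivial once $C$ is large enough. ∎

### 5.2 Part (b), upper bound

It suffices to prove
$$-\log\mathbb P(\rho\ge\varepsilon\mid V\in I)\sim\frac{2n}{n+2}\varepsilon^2M$$
along every sequence of parameters with $\beta,\nu$ fixed, $\varepsilon\to0$ and $\varepsilon^2M/n\to\infty$. Along such a sequence, Lemma 3 gives $N(a)\sim M$.

Fix $\eta\in(0,1)$, and let $N\ge N(a)$ be an integer. The estimates below are uniform in such $N$. With $\Omega$ ranging over antisymmetric operators on $H$, define
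$$q(U)=\min_\Omega\Big(\max_i|L_i(U)-\Omega u_i|+\eta|\Omega|\Big).$$
Taking $\Omega=0$ gives $q\le C\|U\|$, so $\mathbb Eq=o(\varepsilon)$.

Since $L_i-\Omega u_i\perp u_i$, the maximum over $i$ equals the maximum of $\ell_w(U)-\frac12\langle\Theta(w),\Omega\rangle$ over tangent $w$ with $\sum|w_i|\le1$. The minimax theorem gives
$$q(U)=\max\Big\{\ell_w(U):\ w\text{ tangent},\ \sum_i|w_i|\le1,\ |\Theta(w)|\le2\eta\Big\}.$$
By Lemma 8, the squared Lipschitz constant of $q$ is at most $(1+2\eta^2)\frac{n+2}{4n}$.

Take $\delta=\varepsilon^{3/4}$. On $\mathcal G(\delta)$, a minimiser satisfies $|\Omega|\le C\delta/\eta$. Choosing $O=e^\Omega$ and using Lemma 7, we get
$$\rho\le q(U)+C\delta^2/\eta^2=q(U)+o(\varepsilon).$$
Gaussian concentration now yields
$$\mathbb P_N(\rho\ge\varepsilon)\le\exp\Big\{-\frac{1-o(1)}{1+2\eta^2}\cdot\frac{2n}{n+2}N\varepsilon^2\Big\}+\exp\{Cn-cN\varepsilon^{3/2}\}.$$
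The second term is negligible. Apply Lemma 5 at each $a'\in I$, noting that $n^C=e^{o(M\varepsilon^2)}$. Average over $a'$, and then let $\eta\to0$.

### 5.3 Part (b), lower bound

By Lemma 6 we may condition on $V=a'$, where $N(a')\sim M$. Put $N=\lceil N(a')\rceil$. Lemma 2 gives
$$\log a'-\mathbb E_N\log\Delta-s_N=O(N^{-1}+n^2N^{-2}),\qquad\sigma_1=O(n/N).\tag{12}$$
Both quantities are $o(\varepsilon^2)$.

Fix $\eta\in(0,1)$ and let $\ell=\ell_{w^*}$. Let $U_0$ be the strictly upper triangular matrix of least Frobenius norm with $\ell(U_0)=(1+\eta)\varepsilon$. By Lemma 8,
$$\tfrac12|U_0|^2=(1+\eta)^2\frac{2n}{n+2}\varepsilon^2,\qquad|U_0|\le4\varepsilon .$$

Let $\mathcal E$ be the subset of $\mathcal G(\varepsilon)$ on which
$$|\ell(U)|\le\frac{\eta\varepsilon}2,\qquad\sum_i|\langle Ue_i,U_0e_i\rangle|\le\varepsilon^2,\qquad|\log\Delta-\mathbb E_N\log\Delta|\le\varepsilon^2 .$$
The three left sides have means at most $N^{-1/2}$, $\sqrt{d/N}\,|U_0|$ and $\sigma_1$, respectively. Markov's inequality and Lemma 7 give $\mathbb P_N(\mathcal E)\to1$.

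Let $\mathcal E'$ be the image of $\mathcal E$ under the shift $U\mapsto U+U_0$, with the $T_{ii}$ and $\xi_i$ unchanged. Then $\mathcal E'\subset\mathcal G(5\varepsilon)$. We check three properties of $\mathcal E'$.

*Its probability.* The matrix $U_0$ is a multiple of the gradient of $\ell$, so $|\langle U,U_0\rangle|\le\frac\eta2|U_0|^2$ on $\mathcal E$. Hence, eventually,
$$\mathbb P_N(\mathcal E')=\mathbb E_N\big[\mathbf 1_{\mathcal E}\,e^{-N\langle U,U_0\rangle-N|U_0|^2/2}\big]\ge\tfrac12\exp\Big\{-(1+\eta)^3\frac{2n}{n+2}N\varepsilon^2\Big\}.\tag{13}$$

*The shape.* On $\mathcal E'$ we have $(1+\eta/2)\varepsilon\le\ell(U)=O(\varepsilon)$. Lemma 7 gives
$$\langle v_1,v_2\rangle=-\frac1n+2\sqrt{1-n^{-2}}\,\ell(U)+O(\varepsilon^2).$$
Thus $\angle(v_1,v_2)=\angle(u_1,u_2)-2\ell(U)+O(\varepsilon^2)$. By the triangle inequality on the sphere, these two angles differ by at most $4\arcsin(\rho/2)$. Therefore $\rho\ge\varepsilon$ on $\mathcal E'$, eventually.

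*The volume.* We use (7). The shift changes $r_i^2$ by $2\langle Ue_i,U_0e_i\rangle+|U_0e_i|^2$. So it changes $\sum_i\log r_i^2$ by $O(\varepsilon^2)$.

Both before and after the shift, $\|Q-\mathrm{Id}\|=O(\varepsilon)$, and hence $dh^2=1+O(\varepsilon)$. The function $s\mapsto\log s+n\log(1-s/d)$ has derivative zero at $s=1$. Its second derivative is bounded near $1$, uniformly in $n$. So $\log(h^2(1-h^2)^n)$ also changes by $O(\varepsilon^2)$.

Together with (12), this shows that
$$\log a'-\log\Delta=s_N+O(\varepsilon^2)\qquad\text{on }\mathcal E'.\tag{14}$$

Since $f_N\le g_N(s_N)$, formulas (5), (6) and (14) give
$$\mathbb P(\rho\ge\varepsilon\mid V=a')\ge e^{-CN\varepsilon^4}\,\mathbb P_N(\mathcal E').$$
Insert (13), use $\varepsilon\to0$, and let $\eta\to0$. ∎

## 6. Proof of Theorem 2

Say that a sequence of events is *overwhelmingly likely* if its complement has probability $O(n^{-k})$ for every $k$. By Lemma 5, an overwhelmingly likely statement about $\rho$ under $\mathbb P_{\lceil N(a')\rceil}$ also holds with probability tending to one given $V=a'$.

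We first locate the saddle point as $n\to\infty$. By the mean value theorem, $\log\mathbb EV=K'(N_1)$ for some $N_1\in[d+\nu,d+\nu+1]$. By (3) and (4),
$$\log\mathbb EV=\log\tau-\frac np\log m-\frac n2+o(n).$$
It follows that $p^{-1}\log x=\log t_n-\frac12+o(1)$. In case (b), therefore, $W(\Lambda/x)\le\log(1+\Lambda/x)=o(n)$, and so $M/n\to\infty$.

Also, if $n/N\to y\in(0,1)$, then
$$\frac{K'(N)-\log\mathbb EV}n\to-\frac{1-y}{2y}\log(1-y).$$
By the integral form in (4), the right side decreases strictly from $\frac12$ to $0$ as $y$ runs over $(0,1)$. Since $K'$ is increasing, in case (a) we have $n/N(a)\to y$, with $y$ as in the statement.

Thus Lemma 6 applies in all three cases. We condition on $V=a'$, where $N(a')\sim N(a)$, and put $N=\lceil N(a')\rceil$.

**Part (a).** Put $\Sigma=G^\top G/N$. With probability at least $1-2e^{-s^2/2}$, all singular values of $G$ lie within $\sqrt d+s$ of $\sqrt N$ [2, Theorem II.13]. Together with chi-square tail bounds, this shows that the following are overwhelmingly likely:

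- the spectrum of $\Sigma$ lies in a fixed compact subset of $(0,\infty)$;
- $\max_i|r_i-1|\le n^{-1/4}$;
- $\max_i\xi_i\le n^{1/4}$.

On this event, $\|Q-\Sigma\|=o(1)$ and $|\operatorname{diag}(Q-\mathrm{Id})|=o(1)$. By (8) and (9), $z=o(1)$ and $r=1+o(1)$. Hence, uniformly in $i$,
$$|v_i-u_i|^2=2-2\langle u_i,\Sigma_H^{1/2}u_i\rangle+o(1).$$

By the Araki–Yamagami inequality [1], the map $A\mapsto(A^\top A)^{1/2}$ is $\sqrt2$-Lipschitz in the Frobenius norm. So each $\langle u_i,\Sigma_H^{1/2}u_i\rangle$ is a $\sqrt{2/N}$-Lipschitz function of $G$. It is therefore overwhelmingly likely that all of these quantities are within $n^{-1/4}$ of their means.

The matrix $\Sigma_H$ is an orthogonally invariant $n\times n$ Wishart matrix, so each mean equals $\frac1n\mathbb E\operatorname{tr}\Sigma_H^{1/2}$. This converges to $\int\sqrt s\,\mathrm{MP}_y(ds)$ by the Marchenko–Pastur theorem [13]. Uniform integrability holds because $\frac1n\mathbb E\operatorname{tr}\Sigma_H=1$.

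Both sides of (10) thus have the asserted limit. It is positive by the strict Jensen inequality.

**Part (b).** Here $N\sim M$ and $n/N\to0$. Sum the single-vector equality case of Lemma 8 over an orthonormal basis of $H\cap u_i^\perp$:
$$\mathbb E|L_i|^2=\frac{n-1}N\Big(\frac{n+2}{4n}+\frac1{2d}\Big)\sim\frac n{4N}.$$
Each $|L_i|$ is a $C$-Lipschitz function of $U$. By Gaussian concentration, it is overwhelmingly likely that $|L_i|=(\frac12+o(1))\sqrt{n/N}$ for all $i$.

Apply Lemma 7 with $\delta=C_1\sqrt{n/N}$, where $C_1$ is so large that $\mathbb P_N(\mathcal G(\delta)^c)\le e^{-n}$. The same asymptotics then hold for all $|v_i-u_i|$, and (10) finishes the proof.

**Part (c).** Constants may now depend on $n$. The estimates (12) apply, so $\log a'-\log\Delta-s_N$ is $O(1/N)$ in $\mathbb P_N$-probability. By (6), the ratio $g_N(\log a'-\log\Delta)/g_N(s_N)$ tends to $1$ in probability. It is also bounded by $1$. By (5), the conditional law of $\rho$ and its law under $\mathbb P_N$ are at total variation distance $o(1)$.

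Take $\delta=N^{-1/3}$, so that $\mathbb P_N(\mathcal G(\delta))\to1$. On $\mathcal G(\delta)$, an optimal $O$ in the definition of $\rho$ moves each $u_i$ by $O(\delta)$. It therefore has the form $e^\Omega$ with $|\Omega|=O(\delta)$. A minimiser of $\max_i|L_i-\Omega u_i|$ likewise has norm $O(\delta)$. Lemma 7 gives
$$\rho=\min_\Omega\max_i|L_i(U)-\Omega u_i|+O(N^{-2/3}).$$
Since $N\sim M$, the variable $\sqrt M\rho$ converges in distribution to
$$\min_{\Omega^\top=-\Omega}\ \max_i|L_i(U^\circ)-\Omega u_i|,\tag{15}$$
where $U^\circ$ is strictly upper triangular with independent standard Gaussian entries. This variable is at least $|\ell_{w^*}(U^\circ)|$, so it is almost surely positive. ∎

## 7. Proof of Theorem 3

We use the classical Edgeworth argument. Fourier methods were also used in [7]. Take $N=d+\nu$, and allow constants to depend on $\nu$.

By Lemma 1, the cumulants of $\log V$ are sums of polygamma values. All the arguments are of order $n$, except for the numbers $(\nu+2+k)/2$ with $0\le k<n$. Therefore
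$$\sigma^2=\frac14\sum_{k<n}\psi'\Big(\frac{\nu+2+k}2\Big)+O(1)=\frac12\log n+O(1),\qquad K'''(N)\to-c_\nu .$$

Let $\varphi$ be the characteristic function of $\log V-\mathbb E\log V$. For $s\ge\frac13$ we have $|\psi'''(s+it)|\le\psi'''(s)\le Cs^{-3}$. Hence the fourth derivative of $\log\varphi$ is bounded, uniformly in $t$ and $n$. Taylor's formula gives, for $|t|\le\sigma$,
$$\varphi(t/\sigma)=e^{-t^2/2}\Big(1+\frac{K'''(N)(it)^3}{6\sigma^3}+O\Big(\frac{t^4+t^6}{\sigma^4}\Big)\Big).\tag{16}$$

For larger $t$ we use the product formula for the gamma function. If $B\sim\mathrm{Beta}(\lambda,\kappa)$, then
$$-\log|\mathbb EB^{it}|=\sum_{j\ge0}\int_{\lambda+j}^{\lambda+\kappa+j}\frac{t^2\,ds}{s(s^2+t^2)},\qquad\operatorname{Var}\log B=\sum_{j\ge0}\int_{\lambda+j}^{\lambda+\kappa+j}\frac{2\,ds}{s^3}.$$
The same formulas hold for a Gamma$(\lambda)$ variable, with $\kappa=\infty$. In our product every $\lambda$ is at least $\frac13$, and every factor is raised to a power at most $1$. Thus
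$$|\varphi(t)|\le\exp\Big\{-\frac{\sigma^2t^2}{2(1+9t^2)}\Big\}\le e^{-\sigma^2/20}\qquad(|t|\ge1).\tag{17}$$

Let $F_n$ be the distribution function in the theorem, and put
$$F_n^*(s)=\Phi(s)+\frac{K'''(N)}{6\sigma^3}(1-s^2)\Phi'(s).$$
Esseen's smoothing inequality [3, §XVI.3], with cutoff $\sigma^4$, gives
$$\sup_s|F_n(s)-F_n^*(s)|\le\frac1\pi\int_{-\sigma^4}^{\sigma^4}\Big|\varphi(t/\sigma)-e^{-t^2/2}\Big(1+\frac{K'''(N)(it)^3}{6\sigma^3}\Big)\Big|\frac{dt}{|t|}+\frac C{\sigma^4}.$$
By (16) and (17), the right side is $O(\sigma^{-4})$. Since $\max_s|1-s^2|\Phi'(s)=1/\sqrt{2\pi}$, we conclude that
$$\sup_s|F_n(s)-\Phi(s)|\sim\frac{c_\nu}{6\sqrt{2\pi}\,\sigma^3}\sim\frac{c_\nu}{3\sqrt\pi\,(\log n)^{3/2}}.\qquad\square$$

## References

1. H. Araki, S. Yamagami, An inequality for Hilbert–Schmidt norm, *Comm. Math. Phys.* 81 (1981), 89–96.
2. K. Davidson, S. Szarek, Local operator theory, random matrices and Banach spaces, in *Handbook of the Geometry of Banach Spaces* I, 2001.
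3. W. Feller, *An Introduction to Probability Theory and Its Applications* II, 2nd ed., Wiley, 1971.
4. A. Gusakova, Z. Kabluchko, C. Thäle, The β-Delaunay tessellation: description of the model and geometry of typical cells, *Adv. Appl. Probab.* 54 (2022), 1254–1290. Numbering as in arXiv:2005.13875.
5. A. Gusakova, Z. Kabluchko, C. Thäle, The β-Delaunay tessellation III: Kendall's problem and limit theorems in high dimensions, *ALEA* 19 (2022), 23–50; arXiv:2104.07348.
6. A. Gusakova, C. Thäle, The volume of simplices in high-dimensional Poisson–Delaunay tessellations, *Ann. H. Lebesgue* 4 (2021), 121–153.
7. J. Heiny, S. Johnston, J. Prochno, Thin-shell theory for rotationally invariant random simplices, arXiv:2103.11872.
8. D. Hug, A. Reichenbacher, Geometric inequalities, stability results and Kendall's problem in spherical space, *Mathematika* (2025); arXiv:1709.06522.
9. D. Hug, R. Schneider, Large cells in Poisson–Delaunay tessellations, *Discrete Comput. Geom.* 31 (2004), 503–514.
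10. M. Irlbeck, Z. Kabluchko, T. Müller, On the shape of the typical Poisson–Voronoi cell in high dimensions, arXiv:2506.02607.
11. L. Lovász, S. Vempala, The geometry of logconcave functions and sampling algorithms, *Random Structures Algorithms* 30 (2007), 307–358.
12. R. E. Miles, Isotropic random simplices, *Adv. Appl. Probab.* 3 (1971), 353–382.
13. V. A. Marchenko, L. A. Pastur, Distribution of eigenvalues for some sets of random matrices, *Math. USSR-Sb.* 1 (1967), 457–483.
14. H. Ruben, R. E. Miles, A canonical decomposition of the probability measure of sets of isotropic random points in $\mathbb R^n$, *J. Multivariate Anal.* 10 (1980), 1–18. See also Z. Kabluchko, C. Thäle, D. Zaporozhets, Beta polytopes and Poisson polyhedra: $f$-vectors and angles, arXiv:1805.01338.
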